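\documentclass{amsart}

\usepackage{amssymb}

\def\Perm{\mathrm{Perm}}
\def\As{\mathrm{As}}
\def\di{\mathrm{di}}
\def\id{\mathrm{id}}
\def\Id{\mathrm{Id}}
\def\BSO{\mathrm{BSO}}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title[On the Kolesnikov--Voronin theorem]{On the Kolesnikov--Voronin theorem\\
about special identities for dialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Voronin showed that the polylinear special identities of
dialgebras are determined by those of ordinary algebras, in characteristic
zero and, in characteristic $p$, in degrees less than $p$. Their argument
embeds a dialgebra into a conformal algebra. We give a proof of a few lines
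that uses no embedding and works in all degrees over every field. As a
consequence, the conjecture of Bremner, Felipe, and S\'anchez-Ortega holds
with no condition on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Leibniz algebras \cite{Bloh,Lod93} are a version of Lie algebras without
anticommutativity. Their enveloping objects, associative dialgebras
\cite{Lod01}, carry two products $\dashv$ and $\vdash$ subject to
\begin{equation}\label{eq:bar}
x\dashv(y\dashv z)=x\dashv(y\vdash z),\qquad
(x\dashv y)\vdash z=(x\vdash y)\vdash z,
\end{equation}
\begin{equation}\label{eq:dias}
\begin{gathered}
(x\dashv y)\dashv z=x\dashv(y\dashv z),\qquad
(x\vdash y)\dashv z=x\vdash(y\dashv z),\\
(x\vdash y)\vdash z=x\vdash(y\vdash z).
\end{gathered}
\end{equation}
Chapoton \cite{Chap} observed that both classes arise from their classical
prototypes through the Hadamard product with an operad called $\Perm$.
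Accordingly, the dialgebras attached to an operad $\mathcal P$ are the
algebras over $\di\mathcal P=\mathcal P\otimes\Perm$. Their defining
identities are produced by the KP algorithm of Kolesnikov \cite{Kol} and
Pozhidaev \cite{Pozh}, stated for operations of any arity in \cite{BFS}.

A morphism of operads $\omega:\mathcal P\to\mathcal R$ turns
$\mathcal R$-algebras into $\mathcal P$-algebras, as the anticommutator
turns associative algebras into Jordan ones. The resulting algebras are
called special, and their polylinear identities define a quotient
$S^\omega\mathcal P$ of $\mathcal P$. The main theorem of Kolesnikov and
Voronin \cite[Theorem~2]{KV} says that
\begin{equation}\label{eq:main}
\di S^\omega\mathcal P=S^{\omega\otimes\id}\di\mathcal P
\end{equation}
in characteristic zero, and that in characteristic $p$ the algebras over the
two sides have the same identities of degree less than $p$. This settled a
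conjecture from \cite{BFS}. The Jordan case had been treated by Voronin
\cite[Theorem~19]{Vor}.

One inclusion in \eqref{eq:main} is easy. For the other, the proof in
\cite{KV} assigns a split null extension to a dialgebra, embeds the dialgebra
into the current conformal algebra over this extension, and follows
speciality through these constructions. Positive characteristic requires a
separate argument. Gubarev and Kolesnikov \cite{GK} carried the method over
to trialgebras, with a tensor product by a two-dimensional algebra in place
of the current algebra, but their approach also rests on the extension and
the embedding.

The aim of this note is to prove \eqref{eq:main} without either of them,
over an arbitrary field. Evaluation in a free algebra shows that
$S^\omega\mathcal P=\mathcal P/\Ker\omega$. This remark is already in
\cite[Corollary~2]{KV}, where it serves for the easy inclusion. What we add
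is that it applies equally to $\omega\otimes\id$, after which
\eqref{eq:main} is a comparison of coordinates.

Apart from the standard material of Section~\ref{sec:prelim}, the entire
proof consists of Lemma~\ref{lem:kernel} and the paragraph following
Theorem~\ref{thm:main}. It does not depend on Section~\ref{sec:dialg}. That
section translates the result into the language of the KP algorithm, and is
included to make the deduction of the conjecture self-contained as well.

\section{The conjecture on the BSO algorithm}\label{sec:BSO}

Throughout, $\Bbbk$ is a field of arbitrary characteristic. Fix $n\ge2$ and
a polylinear associative polynomial
\[
\omega=\sum_{\sigma\in S_n}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)},
\qquad \alpha_\sigma\in\Bbbk .
\]
The BSO algorithm \cite{BFS} assigns to it $n$ operations on associative
dialgebras,
\begin{equation}\label{eq:BSO}
\omega_i=\sum_{\sigma\in S_n}\alpha_\sigma\,
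x_{\sigma(1)}\vdash\dots\vdash x_i\dashv\dots\dashv x_{\sigma(n)},
\qquad i=1,\dots,n,
\end{equation}
where each product to the left of $x_i$ is $\vdash$ and each product to its
right is $\dashv$.

Write $\Id_d(\omega)$ for the space of polylinear identities of degree $d$
that the operation $\omega$ satisfies in all associative algebras, and
$\Id_d(\BSO(\omega))$ for the corresponding space for
$\omega_1,\dots,\omega_n$ and associative dialgebras. Let
$\Id_d(\omega)^{(2)}$ be the space that the KP algorithm produces from
$\Id_d(\omega)$; it is defined in \eqref{eq:KP} below.

\begin{problem}[{\cite[Conjecture~6.1]{BFS}, \cite[Problems~1 and~2]{KV}}]
\label{prob}
Show that $\Id_d(\BSO(\omega))=\Id_d(\omega)^{(2)}$ when the characteristic
of $\Bbbk$ is zero or exceeds $d$.
\end{problem}

We will obtain this equality for all $\Bbbk$ and $d$.

\section{Preliminaries on operads}\label{sec:prelim}

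Our operads are symmetric and $\Bbbk$-linear, with components
$\mathcal P(n)$, $n\ge1$, and partial compositions $\circ_i$; see
\cite[Chapter~5]{LV}. An element of $\mathcal P(n)$ is a (polylinear)
\emph{identity} of a $\mathcal P$-algebra if it acts on that algebra as zero.

Let $V$ be the space with basis $X=\{x_1,x_2,\dots\}$. The free algebra over
an operad $\mathcal R$ is
\[
\mathcal R\langle X\rangle
=\bigoplus_{n\ge1}\mathcal R(n)\otimes_{\Bbbk S_n}V^{\otimes n},
\]
and $g(x_1,\dots,x_n)=g\otimes(x_1\otimes\dots\otimes x_n)$ for
$g\in\mathcal R(n)$. The permutations of the word
$x_1\otimes\dots\otimes x_n$ span a copy of the regular module $\Bbbk S_n$,
and the remaining words span a complementary submodule. Hence, in any
characteristic,
\begin{equation}\label{eq:free}
g(x_1,\dots,x_n)=0\ \text{ in }\mathcal R\langle X\rangle
\quad\Longrightarrow\quad g=0 .
\end{equation}

The space $\Perm(n)$ has a basis $e_1,\dots,e_n$. The vector $e_k$ marks the
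$k$th input, and $S_n$ permutes the basis accordingly. For $e_a\in\Perm(n)$
and $e_b\in\Perm(m)$,
\begin{equation}\label{eq:perm}
e_a\circ_i e_b=
\begin{cases}
e_a,& a<i,\\
e_{a+b-1},& a=i,\\
e_{a+m-1},& a>i.
\end{cases}
\end{equation}
The operad $\di\mathcal P$ has components $\mathcal P(n)\otimes\Perm(n)$,
with compositions and permutations performed in both factors. Every element
of $\di\mathcal P(n)$ has a unique expression
$\sum_{k=1}^n t_k\otimes e_k$ with $t_k\in\mathcal P(n)$.

\section{Identities of dialgebras}\label{sec:dialg}

Theorem~\ref{thm:KP} below is \cite[Theorem~1]{KV}, where it is derived from
the conformal embedding. We argue directly with monomials. For one binary
operation this line of reasoning is known, see \cite{Kol}, \cite{BPS}, and
\cite[Theorem~22]{AK}. The idea of factoring the basis vectors of $\Perm$ is
due to Vallette \cite{Val}.

Let $\Omega$ be a set of operation symbols $f$ of arities $\nu(f)\ge2$, as in
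\cite{KV}. The free operad $\mathcal F_\Omega$ has a basis of polylinear
monomials, which we view as planar rooted trees. Let $\Omega^{(2)}$ consist
of the symbols $f^k$ of arity $\nu(f)$, where $f\in\Omega$ and
$1\le k\le\nu(f)$. Define a morphism
\[
\zeta:\mathcal F_{\Omega^{(2)}}\to\di\mathcal F_\Omega,\qquad
f^k\mapsto f\otimes e_k .
\]

In a monomial $w$ of type $\Omega^{(2)}$, start at the root and leave each
vertex $f^k$ along its $k$th branch. This path ends at a variable
$x_{c(w)}$, the \emph{center} of $w$. If $\bar w$ denotes $w$ with its
superscripts erased, then \eqref{eq:perm} gives, by induction on the degree,
\begin{equation}\label{eq:zeta}
\zeta(w)=\bar w\otimes e_{c(w)} .
\end{equation}
For each monomial $u\in\mathcal F_\Omega(n)$ and each $k\le n$, choose a
monomial $u^k$ with $\zeta(u^k)=u\otimes e_k$: the superscripts on the path
from the root to $x_k$ must point towards $x_k$, and the others are
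arbitrary. Extend the map $u\mapsto u^k$ by linearity.

Let $Z$ be the operad ideal of $\mathcal F_{\Omega^{(2)}}$ generated by the
elements
\begin{equation}\label{eq:zero}
f^k\circ_j g^l-f^k\circ_j g^q,\qquad f,g\in\Omega,\quad j\ne k,\quad
1\le l,q\le\nu(g).
\end{equation}

\begin{lemma}\label{lem:zeta}
The morphism $\zeta$ is surjective, and $\Ker\zeta=Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\zeta$ annihilates \eqref{eq:zero} and maps the set of
monomials onto a basis. So $\zeta$ is surjective, and its kernel is spanned
by the differences of monomials with equal images. Two such monomials differ
only in superscripts off the path to their common center. Each vertex off
this path lies in an argument $v_j$, $j\ne k$, of a submonomial
$f^k(v_1,\dots,v_m)$. It therefore suffices to show that, for $j\ne k$,
changing one superscript in $v_j$ does not change $f^k(v_1,\dots,v_m)$
modulo~$Z$.

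We use induction on the degree of $v_j=g^l(u_1,\dots,u_r)$. The superscript
$l$ can be changed by \eqref{eq:zero}. To change a superscript in $u_i$,
first replace $l$ by some $q\ne i$, which exists since $r\ge2$. Then apply
the induction hypothesis to $g^q(u_1,\dots,u_r)$, and restore~$l$.
\end{proof}

The KP algorithm assigns to a subspace $U\subseteq\mathcal F_\Omega(d)$ the
subspace
\begin{equation}\label{eq:KP}
U^{(2)}=Z(d)+\operatorname{span}\{s^k\mid s\in U,\ 1\le k\le d\}.
\end{equation}
By Lemma~\ref{lem:zeta}, $U^{(2)}=\zeta^{-1}(U\otimes\Perm(d))$. In
particular, it does not depend on the choice of the monomials $u^k$.

\begin{theorem}\label{thm:KP}
Let $\mathcal P=\mathcal F_\Omega/I$, where the operad ideal $I$ is generated
by a set $S$. The kernel of the surjection
$\mathcal F_{\Omega^{(2)}}\to\di\mathcal P$ induced by $\zeta$ has components
$I(d)^{(2)}$. As an operad ideal, it is generated by \eqref{eq:zero} and all
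$s^k$ with $s\in S$.
\end{theorem}

\begin{proof}
The kernel is $\zeta^{-1}(I\otimes\Perm)$, which gives the first claim. For
the second, let $J\subseteq I\otimes\Perm$ be the ideal of
$\di\mathcal F_\Omega$ generated by all $s\otimes e_k$, $s\in S$. By
Lemma~\ref{lem:zeta} we only need to show that $J=I\otimes\Perm$. Consider
the $S_n$-modules
\[
I'(n)=\{f\in\mathcal F_\Omega(n)\mid f\otimes\Perm(n)\subseteq J\}.
\]
Let $f\in\mathcal F_\Omega(n)$, $g\in\mathcal F_\Omega(m)$, and $i\le n$.
By \eqref{eq:perm}, each basis vector $e_k$ of $\Perm(n+m-1)$ has the form
$e_a\circ_i e_b$, so
\[
(f\circ_i g)\otimes e_k=(f\otimes e_a)\circ_i(g\otimes e_b).
\]
This element belongs to $J$ if $f$ or $g$ belongs to $I'$. Thus $I'$ is an
ideal containing $S$, whence $I\subseteq I'$.
\end{proof}

\begin{example}\label{ex:dias}
Let $\As$ be the operad of associative algebras, with product $\mu$, and
write $\dashv$ for $\mu^1$ and $\vdash$ for $\mu^2$. Then \eqref{eq:zero}
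becomes \eqref{eq:bar}, and the associator yields \eqref{eq:dias}. So the
$\di\As$-algebras are exactly the associative dialgebras. Under any
bracketing, each monomial in \eqref{eq:BSO} has center $x_i$. Hence
$\omega_i=\omega\otimes e_i$ in $\di\As(n)$.
\end{example}

\section{Morphisms and special algebras}

Let $\varphi:\mathcal P\to\mathcal R$ be a morphism of arbitrary operads.

\begin{definition}[\cite{KV}]
A $\mathcal P$-algebra is \emph{$\varphi$-special} if it is obtained from an
$\mathcal R$-algebra by letting each $f\in\mathcal P(n)$ act as
$\varphi(f)$. The operad $S^\varphi\mathcal P$ is the quotient of
$\mathcal P$ by the polylinear identities of the variety generated by the
$\varphi$-special algebras.
\end{definition}

Identities pass to products, subalgebras, and homomorphic images, so the
identities of this variety are just those of the $\varphi$-special algebras.

\begin{lemma}[{cf.\ \cite[Corollary~2]{KV}}]\label{lem:kernel}
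An element $f\in\mathcal P(n)$ vanishes in $S^\varphi\mathcal P$ if and only
if $\varphi(f)=0$.
\end{lemma}

\begin{proof}
If $\varphi(f)=0$, then $f$ acts as zero on every $\varphi$-special algebra.
If $\varphi(f)\ne0$, then by \eqref{eq:free} it does not act as zero on the
$\varphi$-special algebra obtained from $\mathcal R\langle X\rangle$.
\end{proof}

\section{Speciality of dialgebras}

\begin{theorem}\label{thm:main}
Let $\omega:\mathcal P\to\mathcal R$ be a morphism of operads over any field.
Then $\di S^\omega\mathcal P$ and $S^{\omega\otimes\id}\di\mathcal P$ are the
same quotient of $\di\mathcal P$.
\end{theorem}

\begin{proof}
Let $t=\sum_k t_k\otimes e_k\in\di\mathcal P(n)$. Applying
Lemma~\ref{lem:kernel} first to
$\omega\otimes\id:\di\mathcal P\to\di\mathcal R$ and then to $\omega$, we get
\begin{align*}
t\text{ vanishes in }S^{\omega\otimes\id}\di\mathcal P
&\iff \textstyle\sum_k\omega(t_k)\otimes e_k=0\\
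&\iff \omega(t_k)=0\text{ for all }k\\
&\iff t_k\text{ vanishes in }S^\omega\mathcal P\text{ for all }k\\
&\iff t\text{ vanishes in }\di S^\omega\mathcal P. \qedhere
\end{align*}
\end{proof}

Equal operads have the same algebras, and hence the same identities of every
degree. So Theorem~\ref{thm:main} contains both parts of
\cite[Theorem~2]{KV}, and removes the bound $d<p$ from the second. The proof
uses only that the $e_k$ form a basis. It therefore remains valid with any
operad in place of $\Perm$, for instance with the operad
$\mathrm{ComTrias}$ that defines trialgebras in \cite{GK}.

We can now solve Problem~\ref{prob}.

\begin{corollary}\label{cor:BSO}
For every field $\Bbbk$, every polynomial $\omega$ as in
Section~\ref{sec:BSO}, and every $d$, we have
$\Id_d(\BSO(\omega))=\Id_d(\omega)^{(2)}$.
\end{corollary}

\begin{proof}
Let $\Omega$ consist of one $n$-ary symbol $f$, and define
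$\varphi:\mathcal F_\Omega\to\As$ by $\varphi(f)=\omega$. By definition,
$S^\varphi\mathcal F_\Omega(d)=\mathcal F_\Omega(d)/\Id_d(\omega)$. By
Example~\ref{ex:dias}, $(\varphi\otimes\id)(\zeta(f^i))=\omega_i$, so
$\Id_d(\BSO(\omega))$ is the kernel of the map
\[
\mathcal F_{\Omega^{(2)}}(d)\to
S^{\varphi\otimes\id}\di\mathcal F_\Omega(d)
\]
induced by $\zeta$. The target is $\di S^\varphi\mathcal F_\Omega(d)$ by
Theorem~\ref{thm:main}, so the kernel is $\Id_d(\omega)^{(2)}$ by
Theorem~\ref{thm:KP}.
\end{proof}

The description of special identities follows in the same way.

\begin{corollary}\label{cor:special}
Let $\mathcal P$ be a quotient of $\mathcal F_\Omega$, let
$\omega:\mathcal P\to\mathcal R$ be a morphism, and let
$h\in\mathcal F_{\Omega^{(2)}}(n)$ with $\zeta(h)=\sum_k h_k\otimes e_k$.
The following are equivalent:
\begin{itemize}
\item[(i)] $h$ holds on all $(\omega\otimes\id)$-special
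$\di\mathcal P$-algebras and fails on some $\di\mathcal P$-algebra;
\item[(ii)] every $h_k$ holds on all $\omega$-special $\mathcal P$-algebras,
and some $h_k$ fails on some $\mathcal P$-algebra.
\end{itemize}
\end{corollary}

\begin{proof}
The first halves of (i) and (ii) are equivalent by Theorem~\ref{thm:main}.
By \eqref{eq:free}, each of the second halves says that some $h_k$ has
nonzero image in $\mathcal P(n)$.
\end{proof}

In characteristic zero, complete linearization extends
Corollary~\ref{cor:special} to identities that are not polylinear, which is
\cite[Corollary~3]{KV}.

It is remarked in \cite[Section~2]{KV} that the equality of
Problem~\ref{prob} may fail in characteristic $p$ if the degree is not
bounded. Corollary~\ref{cor:BSO} shows that this does not happen for
polylinear identities. The characteristic does matter for a different
question: the variety generated by the special dialgebras need not be
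defined by its polylinear identities.

\begin{example}
Let $\operatorname{char}\Bbbk=p>0$. Let $\mathcal P$ and $\mathcal R$ be the
free operads on one $p$-ary symbol, $f$ and $g$ respectively, and let
$\omega(f)$ be the sum of the $p$ cyclic shifts of $g(x_1,\dots,x_p)$. Every
$(\omega\otimes\id)$-special algebra satisfies
\begin{equation}\label{eq:nonlinear}
f^1(y,\dots,y,f^1(x,\dots,x))=0 .
\end{equation}
Indeed, the inner term equals $\sum_{l=1}^p g^l(x,\dots,x)$. In each summand
$g^k(\dots)$ of the outer operation it occupies a position other than the
$k$th, so by \eqref{eq:zero} it may be replaced with
$p\,g^1(x,\dots,x)=0$.

On the other hand, group the polylinear monomials into classes under cyclic
shifts of the branches at their vertices. Up to renaming $f$ as $g$, the
morphism $\omega$ sends a monomial to the sum of its class. Hence the
coefficients of any element of $\Ker\omega$ add up to zero. It follows that
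the field $\Bbbk$, with every $f^k$ interpreted as the product of its
arguments, is a $\di S^\omega\mathcal P$-algebra. It does not satisfy
\eqref{eq:nonlinear}.
\end{example}

\end{document}
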